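\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\tL}{\widetilde{\mathcal{L}}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\Real}{\mathcal{R}}
\newcommand{\Geom}{\mathcal{G}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\NIP}{\mathrm{NIP}}
\newcommand{\ACVF}{\mathrm{ACVF}}
\newcommand{\VDF}{\mathrm{VDF}}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}

\title{Finite separability and types in enrichments of NIP theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rideau and Simon proved that definability and invariance of types descend from an enrichment to an $\NIP$ reduct, provided the reduct of some model is uniformly stably embedded in its elementary extensions. We give a short proof that obtains both statements from one separation property. Apart from basic model theory, it uses only the Sauer--Shelah lemma and the minimax theorem.
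\end{abstract}

Consider an $\LL$-theory $T$ and a complete theory $\tT\supseteq T$ in a richer language $\tL$. An $\LL$-type over a model of $\tT$ may be definable, or invariant, in the sense of $\tL$ without being so in the sense of $\LL$. Stability of $T$ rules this out over models, but $\NIP$ does not: a predicate for an irrational cut of $(\mathbb{Q},<)$ makes the type of that cut definable. Rideau and Simon \cite{RS} showed that, for $\NIP$ theories, both properties do descend to $\LL$ as soon as one model of $\tT$ has an $\LL$-reduct that is uniformly stably embedded in all its elementary extensions.

In the first section we reprove their theorem, over the same parameter sets as in \cite{RS}. Corollary~\ref{cor:def} treats definable types and Proposition~\ref{prop:inv} treats invariant types. Only the formula under consideration has to be $\NIP$.

The original proof applies Matou\v{s}ek's $(p,q)$-theorem \cite{Mat} twice, once for each of two sets to be separated. For invariant types it then appeals to Simon's description of invariant $\phi$-types in terms of finitely satisfiable types \cite[Proposition~2.11]{SimInv}, first over a model, and a further argument passes to general parameters. Two observations let us dispense with these steps. First, separating $U$ from $V$ is a single covering problem on the set of \emph{pairs} $U\times V$, which a short count solves. Second, the hypothesis needed for this involves only boundedly many points at a time (Definition~\ref{def:sep}). By compactness it passes from two complete types to two formulas, and this settles the invariant case directly.

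The idea of replacing external separability by a first order condition, and of transferring it from the distinguished model, is due to \cite{RS}. So are the ways in which the hypotheses on the parameter set are used. The combinatorial ideas are also known. Lemma~\ref{lem:net} is the case $\varepsilon=1/2$ of the $\varepsilon$-net theorem \cite{HW}, and we prove it by a form of the double sampling of \cite{VC}. Linear programming duality is combined with nets or sampling in \cite{AK} and \cite{MY}. The resulting dichotomy for finite relations is stated in \cite{BDG}, and is derived from the minimax and VC theorems in \cite[Theorem~E.2]{Tor}. A close relative of Proposition~\ref{prop:ext} is the result of Bays, Kaplan and Simon \cite[Section~5.5]{BKS} that, for large $k$, a complete $k$-consistent set of instances of an $\NIP$ formula is a majority vote of boundedly many types. None of these results is assumed below.

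The theorem was designed for Scanlon's valued differential fields \cite{Sca}. The second section recalls how it applies to them.

\subsection*{Notation}

Throughout, $T$ and $\tT$ are as above and $\Real$ is the set of sorts of $\LL$. For $N\models\tT$ and $A\subseteq N^{\eq}$, we write $\Real(A)$ for the part of $A$ lying in these sorts, and we abbreviate $\tL^{\eq}(A)$ to $\tL(A)$. The set of tuples from $M$ of the same sorts as $x$ is denoted $M^x$.

A $\phi$-type over $N$ is a maximal consistent set $p$ of formulas $\phi(x;b)$ and $\neg\phi(x;b)$ with $b\in N^y$. It is \emph{definable} over $A$, in a given language, if the set $\{b : \phi(x;b)\in p\}$ is. It is \emph{invariant} over $A$ if membership of $b$ in this set depends only on the type of $b$ over $A$ in that language. Over a monster model this is the usual invariance under automorphisms. A complete type is definable or invariant when all its $\phi$-types are.

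The \emph{traces} of a family $\mathcal{S}$ on a set $F$ are the sets $S\cap F$ with $S\in\mathcal{S}$. We use the following textbook facts.
\begin{itemize}
\item The class of $\NIP$ formulas is closed under Boolean combinations and under exchanging the two tuples of variables. A family of VC-dimension at most $d$ has at most $(m+1)^d$ traces on any set of at most $m$ points (Sauer--Shelah). See \cite[Chapters~2 and~6]{SimBook}.
\item For a real matrix $(m_{wa})$ indexed by nonempty finite sets $W$ and $E$,
\[
\min_{\mu}\max_{a\in E}\sum_{w\in W}\mu(w)m_{wa}=\max_{\nu}\min_{w\in W}\sum_{a\in E}\nu(a)m_{wa},
\]
where $\mu$ and $\nu$ range over the probability measures on $W$ and $E$ respectively (the minimax theorem \cite{vN}).
\end{itemize}

\section{Finite separability}

\begin{definition}[Separability]\label{def:sep}
Let $M$ be an $\LL$-structure, $\phi(x;y)$ an $\LL$-formula and $U,V\subseteq M^y$. A formula \emph{separates} $U$ from $V$ if it holds at every point of $U$ and at no point of $V$.
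\begin{itemize}
\item $U$ and $V$ are \emph{externally $\phi$-separable} if some $\phi(a;y)$, with $a$ in an elementary extension of $M$, separates $U$ from $V$.
\item $U$ and $V$ are \emph{$n$-wise $\phi$-separable} if for all $u_1,\dots,u_n\in U$ and $v_1,\dots,v_n\in V$,
\begin{equation}\label{eq:sep}
M\models\exists x\bigwedge_{i\le n}\bigl(\phi(x;u_i)\wedge\neg\phi(x;v_i)\bigr).
\end{equation}
\end{itemize}
\end{definition}

The first notion, taken from \cite{RS}, implies the second for every $n$. The next two statements provide a converse, at the cost of changing the formula.

\begin{lemma}\label{lem:net}
Let $n\ge1$, let $\mu$ be a probability measure on a finite set $\Omega$, and let $\mathcal{S}$ be a family of subsets of $\Omega$, each of measure at least $1/2$. Suppose that $\mathcal{S}$ has fewer than $(3/2)^n$ traces on every set of at most $2n$ points. Then there are $\omega_1,\dots,\omega_n\in\Omega$ such that each member of $\mathcal{S}$ contains one of them.
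\end{lemma}

\begin{proof}
If not, fix for each $\bar\omega\in\Omega^n$ a set $S(\bar\omega)\in\mathcal{S}$ containing no entry of $\bar\omega$. Draw $2n$ independent points $\omega_{i,j}$ with law $\mu$, for $1\le i\le n$ and $j\in\{0,1\}$. For $\sigma\in\{0,1\}^n$ put
\[
S_\sigma=S(\omega_{1,\sigma(1)},\dots,\omega_{n,\sigma(n)}),\qquad J_\sigma=\{(i,j):\omega_{i,j}\in S_\sigma\}.
\]
We estimate $Z=\sum_\sigma 2^{|J_\sigma|}$ in two ways.

If $(i,j)\in J_\sigma$, then $\sigma(i)=1-j$. So a given set $J$ equals $J_\sigma$ for at most $2^{n-|J|}$ choices of $\sigma$, and contributes at most $2^n$ to $Z$. Since $J_\sigma$ is determined by the trace of $S_\sigma$ on the points drawn, fewer than $(3/2)^n$ sets $J$ occur. Hence $Z<3^n$ for every outcome.

Now fix $\sigma$ and condition on the $n$ points $\omega_{i,\sigma(i)}$. They determine $S_\sigma$ and lie outside it, while each of the other $n$ points falls in it independently with probability $\mu(S_\sigma)$. The conditional expectation of $2^{|J_\sigma|}$ is therefore $(1+\mu(S_\sigma))^n\ge(3/2)^n$. Summing over $\sigma$, the expectation of $Z$ is at least $3^n$, a contradiction.
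\end{proof}

\begin{proposition}\label{prop:ext}
Let $\phi(x;y)$ be $\NIP$ in $T$. There are $n\ge 1$ and an $\LL$-formula $\psi(\bar x;y)$ such that, in any $M\models T$, any two nonempty $n$-wise $\phi$-separable sets $U$ and $V$ are externally $\psi$-separable.
\end{proposition}

\begin{proof}
Say that $a$ \emph{splits} the pair $(u,v)$ if $\phi(a;u)\wedge\neg\phi(a;v)$ holds. This relation is $\NIP$, whichever side is taken as the parameter. By Sauer--Shelah we can fix $n$, depending only on $\phi$, such that each of the families
\[
\bigl\{\{w: a\text{ splits }w\} : a\in M^x\bigr\},\qquad
\bigl\{\{a: a\text{ splits }w\} : w\in M^y\times M^y\bigr\}
\]
has fewer than $(3/2)^n$ traces on every set of at most $2n$ points.

Let $W\subseteq U\times V$ be finite and nonempty. Choose a finite $E\subseteq M^x$ such that every $a\in M^x$ splits the same pairs of $W$ as some element of $E$. Apply the minimax theorem to the $0/1$ matrix of the splitting relation on $W\times E$. According as its value is at most or at least $1/2$, one of the following exists:
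\begin{enumerate}
\item[(a)] a probability measure on $W$ such that, for each $a\in E$, the pairs not split by $a$ have measure at least $1/2$;
\item[(b)] a probability measure on $E$ such that, for each $w\in W$, the elements splitting $w$ have measure at least $1/2$.
\end{enumerate}
In case (a), Lemma~\ref{lem:net} gives $n$ pairs in $W$ such that no element of $E$, and hence no element of $M^x$, splits them all. This contradicts \eqref{eq:sep}. So (b) holds, and Lemma~\ref{lem:net} gives $n$ elements of $E$ such that each pair in $W$ is split by one of them.

By compactness, there are $a_1,\dots,a_n$ in an elementary extension of $M$ such that each pair in $U\times V$ is split by some $a_i$. For $u\in U$, the set $I(u)=\{i:{}\models\phi(a_i;u)\}$ is then nonempty, and $\bigwedge_{i\in I(u)}\phi(a_i;y)$ holds at $u$ and nowhere on $V$. The disjunction of these formulas, of which there are at most $2^n$, separates $U$ from $V$. After repeating parameters, it is an instance of
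\[
\psi(\bar x;y)=\bigvee_{j\le 2^n}\ \bigwedge_{i\le n}\phi(x_{ij};y).\qedhere
\]
\end{proof}

We now bring in the enrichment.

\begin{definition}[Uniform stable embeddedness]
Let $M\preccurlyeq M'$ be $\LL$-structures. Then $M$ is \emph{uniformly stably embedded} in $M'$ if for every $\LL$-formula $\psi(\bar x;y)$ there is an $\LL$-formula $\xi(y;z)$ such that each set $\{b\in M^y: M'\models\psi(d;b)\}$, with $d\in (M')^{\bar x}$, is defined in $M$ by $\xi(y;c)$ for some $c\in M^z$.
\end{definition}

For the rest of this section we assume the hypothesis of \cite{RS}:
\begin{itemize}
\item[$(*)$] some $M\models\tT$ has an $\LL$-reduct that is uniformly stably embedded in each of its elementary extensions.
\end{itemize}

\begin{proposition}\label{prop:int}
Let $\phi(x;y)$ be an $\NIP$ $\LL$-formula. There are $n\ge1$ and an $\LL$-formula $\xi(y;z)$ such that, in any $N\models\tT$, any two nonempty $\tL(N)$-definable $n$-wise $\phi$-separable sets are separated by $\xi(y;c)$ for some $c\in N^z$.
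\end{proposition}

\begin{proof}
Take $n$ and $\psi$ from Proposition~\ref{prop:ext} and $M$ from $(*)$. Let $M'$ be an $|M|^+$-saturated elementary extension of the $\LL$-reduct of $M$, and let $\xi$ correspond to $\psi$ by uniform stable embeddedness in $M'$. Two nonempty $n$-wise $\phi$-separable subsets of $M^y$ are separated by an instance of $\psi$. By saturation its parameters can be taken in $M'$, so the sets are separated by an instance of $\xi$ over $M$. Thus the conclusion holds for $N=M$.

For sets defined by instances of two given $\tL$-formulas, the conclusion is expressed by a single $\tL$-sentence, because $n$ and $\xi$ are fixed. As $\tT$ is complete, it holds in every model.
\end{proof}

Both halves of the theorem of Rideau and Simon follow from this proposition.

\begin{corollary}[Definable types]\label{cor:def}
Assume $(*)$ and that $T$ eliminates imaginaries. Let $\phi(x;y)$ be an $\NIP$ $\LL$-formula, $N\models\tT$ and $A=\dcl^{\eq}_{\tL}(A)\subseteq N^{\eq}$. Every $\tL(A)$-definable $\phi$-type $p$ over $N$ is $\LL(\Real(A))$-definable.
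\end{corollary}

\begin{proof}
Let $U=\{b:\phi(x;b)\in p\}$ and $V=N^y\setminus U$. We may assume that both are nonempty. They are $\tL(A)$-definable and, since $p$ is consistent, $n$-wise $\phi$-separable for every $n$. By Proposition~\ref{prop:int}, $U$ is $\LL(N)$-definable. Elimination of imaginaries gives an $\LL$-formula $\zeta(y;t)$ such that $U=\zeta(N;e)$ for a unique tuple $e$. This condition on $e$ is $\tL(A)$-definable, so $e$ lies in $\Real(A)$.
\end{proof}

\begin{proposition}[Invariant types]\label{prop:inv}
Assume $(*)$. Let $\phi(x;y)$ be an $\NIP$ $\LL$-formula, $N\models\tT$ and $A\subseteq N^{\eq}$, where $N$ is $(|A|+\aleph_0)^+$-saturated. Suppose that every nonempty $\tL(A)$-definable set in the sorts $\Real$ is consistent with an $\LL(\Real(A))$-invariant complete $\LL$-type over $N$. Then every $\tL(A)$-invariant $\phi$-type $p$ over $N$ is $\LL(\Real(A))$-invariant.
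\end{proposition}

\begin{proof}
Suppose that $p$ contains $\phi(x;b)$ and $\neg\phi(x;b')$. We show that $b$ and $b'$ have different $\LL$-types over $\Real(A)$. Take $n$ and $\xi$ from Proposition~\ref{prop:int}.

Let $u_1,\dots,u_n$ and $v_1,\dots,v_n$ in $N$ realise the $\tL(A)$-types of $b$ and of $b'$ respectively. By invariance, $p$ contains all the formulas $\phi(x;u_i)$ and $\neg\phi(x;v_i)$, so \eqref{eq:sep} holds in $N$. By saturation and compactness, finitely many formulas from these two types already imply \eqref{eq:sep}. In other words, there are $\tL(A)$-definable sets $U\ni b$ and $V\ni b'$ that are $n$-wise $\phi$-separable. By Proposition~\ref{prop:int}, the $\tL(A)$-definable set
\[
C=\{c\in N^z:\xi(y;c)\text{ separates }U\text{ from }V\}
\]
is nonempty. Let $q(z)$ be an $\LL(\Real(A))$-invariant complete $\LL$-type over $N$ consistent with $C$. The formula $\xi(b;z)\wedge\neg\xi(b';z)$ holds throughout $C$, so it belongs to $q$. Since $q$ is invariant, $b$ and $b'$ have different $\LL$-types over $\Real(A)$.
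\end{proof}

\begin{remark}
If $T$ is $\NIP$, both results apply to every $\phi$, and hence to complete $\LL$-types. When the base is an elementary substructure of $N$, the separating parameter $c$ can be chosen in it in both proofs. In that case neither elimination of imaginaries nor the assumption on the existence of invariant types is needed.
\end{remark}

\section{Valued differential fields}

We close with the application made in \cite{RS}, whose deduction from the general theorem is unchanged. Let $T$ be $\ACVF$ in the geometric language $\LL$, with sorts $\Geom$. Let $\tT$ be Scanlon's theory $\VDF$ of existentially closed valued fields of equicharacteristic zero with a contractive derivation, in the language $\tL=\LL\cup\{\partial\}$. The following facts are needed.
\begin{enumerate}
\item[(1)] $\ACVF$ is $\NIP$ \cite{SimBook} and eliminates imaginaries in $\LL$ \cite{HHM}, and $\VDF$ is complete \cite{Sca}.
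\item[(2)] If $k\models\mathrm{DCF}_0$, then $k((t^{\mathbb{R}}))$, with the coefficientwise derivation, is a model of $\VDF$ \cite{Sca}. As a valued field it is uniformly stably embedded in every elementary extension \cite[Corollary~A.7]{Rid}.
\item[(3)] If $A=\acl^{\eq}_{\tL}(A)$, then every nonempty $\tL(A)$-definable set is consistent with a global $\tL(A)$-definable type \cite{Rid}.
\end{enumerate}

\begin{proposition}
Let $N\models\VDF$, let $A=\acl^{\eq}_{\tL}(A)\subseteq N^{\eq}$ and let $p$ be a complete $\LL$-type over $N$. Then $p$ is $\tL(A)$-definable if and only if it is $\LL(\Geom(A))$-definable. If $N$ is sufficiently saturated, the same equivalence holds for invariance.
\end{proposition}

\begin{proof}
In each case the implication from right to left is clear. The geometric sorts are $\emptyset$-interpretable in the valued field, so (2) gives $(*)$. By (1), Corollary~\ref{cor:def} applies and gives the first assertion. The $\LL$-reducts of the types supplied by (3) are therefore $\LL(\Geom(A))$-definable, and in particular $\LL(\Geom(A))$-invariant. Proposition~\ref{prop:inv} now gives the second assertion.
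\end{proof}

\end{document}
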